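\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\minor}{\preccurlyeq}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Counting types in sparse graphs with small separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Pilipczuk, Siebertz and Toru\'nczyk:
over a set $A$ of vertices of a graph from a nowhere dense class, a first
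order formula $\phi(\bar x,\bar y)$ has $\Oof(|A|^{|\bar x|+\epsilon})$
types, and it has $\Oof(|A|^{|\bar x|})$ types if the class has bounded
expansion. We show that there are $\Oof(|A|^{1+\epsilon})$ sets of constant
size such that, for each vertex, one of them meets all short paths from that
vertex to $A$. The sets come from a greedy packing of paths and the
pigeonhole principle. The graph theoretic part of the proof starts from the
definitions, and the logical part needs only Gaifman's theorem and
Ehrenfeucht--Fra\"iss\'e games.
\end{abstract}

\section{Introduction}\label{sec:intro}

The theory of sparse graphs developed by Ne\v{s}et\v{r}il and Ossona de
Mendez~\cite{NO11,sparsity} is built on two conditions on shallow minors.
A class of graphs is \emph{nowhere dense} if, at each fixed depth, the cliques
among its minors have bounded size. It has \emph{bounded expansion} if, at each
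fixed depth, its minors have bounded average degree. Both conditions limit
what first order logic can define. For instance, Adler and Adler~\cite{AA14}
observed that nowhere dense classes are stable, so that a fixed formula
defines only polynomially many subsets of any parameter set. Pilipczuk,
Siebertz and Toru\'nczyk~\cite{PST} determined the best possible exponent.

\paragraph{Summary of contribution.}
We reprove their theorem in full. The proof makes no use of uniform
quasi-wideness, generalized coloring numbers, the splitter game, stability,
VC-dimension or known bounds on neighborhood complexity. All of its graph
theory is derived from one lemma on maximal families of short paths.

\paragraph{The main result.}
Consider a first order formula $\phi(\bar x,\bar y)$, a graph $G$, and
sets $U,A\subseteq V(G)$. The \emph{$\phi$-type} over $A$ of a tuple
$\bar u\in V(G)^{|\bar x|}$ is the set
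$\{\bar v\in A^{|\bar y|}\colon G\models\phi(\bar u,\bar v)\}$.
We write $S^\phi(U/A)$ for the set of $\phi$-types over $A$ of the tuples
in $U^{|\bar x|}$, and we abbreviate $S^\phi(V(G)/A)$ to $S^\phi(G/A)$.
Constants hidden by $\Oof(\cdot)$ never depend on $G$ or $A$.

\begin{restatable}[\cite{PST}]{theorem}{maintheorem}\label{thm:main}
Fix a graph class $\CCC$ and a first order formula $\phi(\bar x,\bar y)$, and
put $\ell=|\bar x|$. The following bounds hold for all $G\in\CCC$ and all
nonempty $A\subseteq V(G)$.
\begin{enumerate}[(1)]
\item If $\CCC$ is nowhere dense, then $|S^\phi(G/A)|=\Oof(|A|^{\ell+\epsilon})$
for each fixed $\epsilon>0$.
\item If $\CCC$ has bounded expansion, then $|S^\phi(G/A)|=\Oof(|A|^{\ell})$.
\end{enumerate}
\end{restatable}

\paragraph{Earlier proofs.}
The proof in~\cite{PST} combines a locality lemma with three substantial
results. The first gives closures of $A$ onto which there are few
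projections, all of them small~\cite{Drange,Eickmeyer}. In the nowhere dense
case, it rests in turn on weak coloring numbers and stability. The second
is uniform quasi-wideness with polynomial bounds~\cite{KRS}, and the third is
its extension to tuples. The recent generalization to a counting logic by
van Bergerem, Lange and Schweikardt~\cite{BLS} follows the same route.

For formulas $\phi(x,y)$ with two free variables, the almost linear bound is
now known in all monadically dependent classes~\cite{DMMPT}. Duron,
M\"ahlmann and Toru\'nczyk~\cite{DMT} gave a short proof of this. Their proof
takes as black boxes the uniform definability of types over finite sets and
the neighborhood complexity of nowhere dense classes.

\paragraph{Local separation.}
As in~\cite{PST}, a set $Z$ is said to \emph{$r$-separate} $U$ from $A$ if it
meets every path of length at most $r$ that starts in $U$ and ends in $A$.
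The endpoints count, and so do paths of length $0$. The locality lemma
of~\cite{PST} says that, for a suitable $r$, a separator of constant size
leaves only a constant number of types. The projections used in~\cite{PST}
are separators, but their size is only bounded by $\Oof(|A|^\epsilon)$.
Quasi-wideness is brought in to compensate for this. We instead construct
separators of constant size from the outset.

\begin{restatable}{theorem}{septheorem}\label{thm:sep}
Fix integers $r,t\ge1$ and a nowhere dense class $\CCC$ whose members exclude
$K_t$ as a depth-$2r$ minor. For all $G\in\CCC$ and nonempty
$A\subseteq V(G)$ there is a family $\FFF$ of vertex sets, each of size less
than $(2r+1)t$, such that every vertex of $G$ is $r$-separated from $A$ by
some member of $\FFF$. Moreover, $|\FFF|=\Oof(|A|^{1+\epsilon})$ for each
fixed $\epsilon>0$, and $|\FFF|=\Oof(|A|)$ if $\CCC$ has bounded expansion.
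\end{restatable}

Tuples then need no separate treatment: an $\ell$-tuple is separated from $A$
by a union of $\ell$ members of~$\FFF$, and there are at most $|\FFF|^\ell$
such unions.

\paragraph{Related techniques.}
The closest precedent for Theorem~\ref{thm:sep} that we know of is due to
Dreier, Gajarsk\'y, Kiefer, Pilipczuk and Toru\'nczyk~\cite[Section~4.2]{DGKPT}.
They construct local separators of constant size by an argument modeled on the
splitter game, using uniform quasi-wideness and weak coloring numbers.
Our basic step, Lemma~\ref{lem:ext}, is a standard device. Gajarsk\'y et
al.~\cite{Gajarsky} use it for paths of length $2$, together with a count of
cliques, to bound the number of neighborhoods in a set. Grohe et
al.~\cite{GKRSS} pack longer paths in this way to bound admissibility.
Lemma~\ref{lem:density} is a classical result and Lemma~\ref{lem:local} is the
locality lemma of~\cite{PST}; we prove both. The new part is the way
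Lemma~\ref{lem:ext} is iterated in Section~\ref{sec:sep-proof}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation. We prove Theorem~\ref{thm:sep}
in Section~\ref{sec:sep} and the locality lemma in Section~\ref{sec:local}.
Section~\ref{sec:types} combines them to obtain Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $N(u)$ for the set of neighbors of
$u$, and $N_d[X]$ for the set of vertices within distance $d$ of a set or
tuple $X$. The empty set counts as a clique.

A graph $H$ is a \emph{depth-$d$ minor} of $G$, written $H\minor_d G$, if
its vertices can be represented by disjoint connected subgraphs of $G$ of
radius at most $d$, called \emph{branch sets}, so that the branch sets of
adjacent vertices are joined by an edge. Let $\CCC\nabla d$ be the class of
depth-$d$ minors of members of $\CCC$; it is closed under taking subgraphs.
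The class $\CCC$ is \emph{nowhere dense} if for each $d$ some complete graph
is missing from $\CCC\nabla d$. It has \emph{bounded expansion} if for each
$d$ there is $c$ with $|E(H)|\le c|V(H)|$ for all $H\in\CCC\nabla d$.
The second property implies the first.

If $J\minor_a H\minor_b G$, then merging branch sets gives
$J\minor_{a(2b+1)+b}G$, because the centers of adjacent branch sets in $G$
are linked by a path of length at most $2b+1$ inside their union. Hence
$\CCC\nabla d$ is nowhere dense whenever $\CCC$ is.

For a vertex $u$ and a set $Y$, the \emph{projection} $M_d(u,Y)$ consists of
those $v\in Y$ that can be reached from $u$ by a path of length at most $d$
meeting $Y$ only in $v$. It $d$-separates $u$ from $Y$, since it contains the
first vertex in $Y$ of any path of length at most $d$ from $u$ to $Y$.

\section{Bounds for local separators}\label{sec:sep}

\paragraph{General strategy.}
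We first extend a given set $X$ to a slightly larger set $X^+$, so that the
part of $X$ which any vertex can reach by short paths avoiding $X^+-X$ is a
clique in a shallow minor. Repeating this surrounds $A$ with several layers.
A short path to $A$ must skip a layer, so a few cliques suffice to separate
any vertex from $A$. To keep the number of separators low, we show that each
vertex either needs just one clique or can use the separator of a vertex in
the last layer.

\subsection{The extension lemma}

\begin{lemma}\label{lem:ext}
Let $G$ be a graph, $X\subseteq V(G)$ and $d\ge1$. There are a graph
$H\minor_d G$ with vertex set $X$ and a set $X^+\supseteq X$ of size at most
$|X|+2d|E(H)|$ such that, for every $u\in V(G)$, the set $M_d(u,X^+)\cap X$
is a clique in $H$.
\end{lemma}

\begin{proof}
Consider the paths of length at most $2d$ that join two distinct vertices of
$X$ and have no internal vertex in $X$. Let $\PPP$ be a maximal family of such
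paths in which no two share an internal vertex or have the same pair of ends.
Let $H$ have an edge $ab$ whenever a path of $\PPP$ has ends $a$ and $b$, and
let $X^+$ consist of $X$ and the vertices of all paths in $\PPP$. The bound on
$|X^+|$ is clear. Cutting each path at a middle edge, and assigning the two
parts to the respective ends, shows that $H\minor_d G$.

Let $a,b\in M_d(u,X^+)\cap X$ be distinct. The union of the two witnessing
paths from $u$ contains a path from $a$ to $b$ of length at most $2d$ with no
internal vertex in $X^+$. If $ab$ were not an edge of $H$, we could add this
path to $\PPP$, contradicting maximality.
\end{proof}

\subsection{Edge density}

To control the size of $X^+$ we need the well-known bound on the number of
edges in nowhere dense classes~\cite{Dvorak,NO11}. It also follows from
Lemma~\ref{lem:ext}. The argument below is a variant of the usual
densification proof, see~\cite{Dvorak,notes}. It is not needed for classes of
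bounded expansion.

\begin{lemma}\label{lem:density}
For every integer $k\ge1$ and every nowhere dense class $\DDD$, the
$n$-vertex graphs in $\DDD$ have $\Oof(n^{1+1/k})$ edges.
\end{lemma}

\begin{proof}
We use induction on $k$, for all classes at once. The case $k=1$ is trivial.
For the step from $k$ to $k+1$, we may assume that $\DDD$ is closed under
subgraphs. Since we can delete vertices one at a time, it suffices to show
that the minimum degree $D$ of an $n$-vertex graph $G\in\DDD$ satisfies
$D^{k+1}=\Oof(n)$. Fix $t$ with $K_t\notin\DDD\nabla1$. We may assume that
$D\ge2t$.

Starting from $X=\emptyset$, call a vertex \emph{saturated} if it has at least
$t$ neighbors in $X$. An unsaturated vertex has at least $D/2$ neighbors
outside $X$. So as long as at least $n/2$ vertices are unsaturated, some
vertex outside $X$ is adjacent to at least $D/4$ of them, and we add it to $X$.
Each step increases the sum $\sum_u\min(t,|N(u)\cap X|)$ by at least $D/4$,
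and this sum never exceeds $tn$. We therefore end with $|X|\le4tn/D$ and with
more than $n/2$ saturated vertices.

Apply Lemma~\ref{lem:ext} to $X$ with $d=1$. For $u\notin X^+$, the set
$N(u)\cap X=M_1(u,X^+)\cap X$ is a clique in $H$, so it has fewer than $t$
elements. Thus all saturated vertices lie in $X^+$. The induction hypothesis
for $\DDD\nabla1$ gives
\[
 n/2\le|X^+|\le|X|+2|E(H)|=\Oof(|X|^{1+1/k})=\Oof\big((n/D)^{1+1/k}\big).
\]
Raising this to the power $k$ yields $D^{k+1}=\Oof(n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}\label{sec:sep-proof}

Here is the statement again.

\septheorem*

\begin{proof}
Put $d=2r$ and $A_0=A$. For $i=0,\ldots,d$, apply Lemma~\ref{lem:ext} to
$A_i$, obtaining a graph $H_i\minor_d G$ on $A_i$ and a set $A_{i+1}=A_i^+$.
For each vertex $u$ define
\[
 C_i(u)=M_d(u,A_{i+1})\cap A_i
 \qquad\text{and}\qquad
 Z(u)=C_0(u)\cup\ldots\cup C_d(u)\subseteq A_d.
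\]
Each $C_i(u)$ is a clique in $H_i$, and cliques in $H_i$ have fewer than $t$
vertices. Hence all members of the family
\[
 \FFF=\{\text{cliques of }H_d\}\ \cup\ \{Z(v)\colon v\in A_{d+1}\}
\]
have size less than $(d+1)t$.

\begin{claim}\label{cl:layers}
Every vertex $u$ is $d$-separated from $A$ by $Z(u)$.
\end{claim}

A path of length at most $d$ from $u$ to $A$ has at most $d$ vertices outside
$A$. It therefore misses one of the $d+1$ disjoint layers $A_{i+1}-A_i$, where
$0\le i\le d$. For this $i$, the first vertex of the path in $A_{i+1}$ lies in
$A_i$, and hence in $C_i(u)$. This proves Claim~\ref{cl:layers}.

\begin{claim}\label{cl:borrow}
Every vertex $u$ is $r$-separated from $A$ by a member of $\FFF$.
\end{claim}

The projection $M=M_r(u,A_{d+1})$ $r$-separates $u$ from $A_{d+1}$, and so from
$A$. If $M\subseteq A_d$, then $M\subseteq C_d(u)$ is a clique in $H_d$ and we
are done. Otherwise pick $v\in M-A_d$. There is a path from $v$ to $u$ of
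length at most $r$ that avoids $A_d$, and hence avoids $Z(v)$. If some path of
length at most $r$ from $u$ to $A$ also avoided $Z(v)$, the union of the two
would contain a path of length at most $d$ from $v$ to $A$ avoiding $Z(v)$.
This contradicts Claim~\ref{cl:layers}, so $Z(v)\in\FFF$ $r$-separates $u$
from $A$. This proves Claim~\ref{cl:borrow}.

\medskip
It remains to count. Let $c$ and $\delta$ be such that
$|E(H)|\le c|V(H)|^{1+\delta}$ for all $H\in\CCC\nabla d$.
By Lemma~\ref{lem:density}, any $\delta>0$ will do for a suitable $c$. If
$\CCC$ has bounded expansion, we can take $\delta=0$. Then
$|A_{i+1}|=\Oof(|A_i|^{1+\delta})$, so $n=|A_{d+1}|$ satisfies
$n=\Oof(|A|^{(1+\delta)^{d+1}})$.

Every nonempty subgraph of $H_d$ has a vertex of degree at most $2cn^\delta$.
So we can order $V(H_d)$ so that each vertex has at most $2cn^\delta$ later
neighbors. A nonempty clique consists of its first vertex and fewer than $t$
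later neighbors of that vertex. Consequently,
\[
 |\FFF|\le 1+n(2cn^\delta+1)^t+n
 =\Oof\big(|A|^{(1+\delta)^{d+1}(1+t\delta)}\big).
\]
The exponent equals $1$ for $\delta=0$, and it is at most $1+\epsilon$ for
small enough $\delta>0$.
\end{proof}

\section{Types and separators}\label{sec:local}

We now prove the locality lemma of~\cite[Section~5]{PST}, using the same two
classical tools as that paper.

\subsection{Logical notions}

A \emph{colored graph} is a graph with finitely many unary predicates. The
\emph{rank-$p$ type} of a tuple is the set of formulas of quantifier rank at
most $p$ that it satisfies. For fixed $p$, a fixed tuple length and a fixed set
of predicates, there are finitely many rank-$p$ types~\cite[Chapter~3]{Libkin}.
A formula $\psi$ is \emph{$\rho$-local} if, for every colored graph $F$, tuple
$\bar w$ and set $W\supseteq N_\rho[\bar w]$, the truth value of $\psi(\bar w)$
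is the same in $F$ and in the induced subgraph $F[W]$.

\begin{fact}[Gaifman~\cite{Gaifman}]\label{f:gaifman}
Every formula of quantifier rank $q$ is equivalent on colored graphs to a
Boolean combination of sentences and $7^q$-local formulas.
\end{fact}

The radius $7^q$ does not depend on the number of predicates, which will matter
below.

\begin{fact}\label{f:union}
Let $F$ be the disjoint union of colored graphs $F_1$ and $F_2$. If $\bar a$
and $\bar a'$ have the same rank-$p$ type in $F_1$, and $\bar b$ is a tuple in
$F_2$, then $\bar a\bar b$ and $\bar a'\bar b$ have the same rank-$p$ type
in~$F$.
\end{fact}

Indeed, in the $p$-round Ehrenfeucht--Fra\"iss\'e
game~\cite[Chapter~3]{Libkin}, Duplicator follows her winning strategy in $F_1$
and repeats Spoiler's moves in $F_2$.

\subsection{Locality}

\begin{lemma}\label{lem:local}
For every formula $\phi(\bar x,\bar y)$ there is $r\ge1$ with the following
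property. For every $s$ there is $T$ such that $|S^\phi(U/A)|\le T$ whenever
$U$ is $r$-separated from $A$, in any graph $G$, by a set $Z$ of size at
most~$s$.
\end{lemma}

\begin{proof}
Let $q$ be the quantifier rank of $\phi$, and put $\rho=7^q$ and $r=2\rho+1$.
Enumerate $Z$ as $\bar z=(z_1,\ldots,z_k)$. It suffices to bound
$|S^\phi(U/A)|$ in terms of $\phi$ and $k$.

Form a colored graph $G'$ from $G$ by deleting all edges incident to $Z$ and
adding predicates $P_i$ for $\{z_i\}$ and $Q_i$ for the neighborhood of $z_i$
in $G$. Obtain $\phi'$ from $\phi$ by replacing each atom $E(x,y)$ with
\[
 E(x,y)\ \vee\ \bigvee_{i=1}^k\Big(\big(P_i(x)\wedge Q_i(y)\big)
 \vee\big(P_i(y)\wedge Q_i(x)\big)\Big).
\]
Then $\phi'$ has quantifier rank $q$, and it holds in $G'$ for the same tuples
as $\phi$ does in $G$. By Fact~\ref{f:gaifman}, it is equivalent to a Boolean
combination of sentences and $\rho$-local formulas. Let $p$ bound the
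quantifier ranks of these formulas; $p$ depends only on $\phi$ and $k$.

Taking neighborhoods in $G'$, put $L=N_\rho[U]\cup Z$ and $R=N_\rho[A]-Z$.
The vertices of $Z$ are isolated in $G'$. So a common vertex of $L$ and $R$,
or an edge of $G'$ between them, would give a path of length at most $r$ from
$U$ to $A$ avoiding $Z$. Hence $G'[L\cup R]$ is the disjoint union of $G'[L]$
and $G'[R]$.

Suppose that $\bar u,\bar u'\in U^{|\bar x|}$ are such that $\bar u\bar z$ and
$\bar u'\bar z$ have the same rank-$p$ type in $G'[L]$, and let
$\bar v\in A^{|\bar y|}$. Each entry of $\bar v$ lies in $R$ or is an entry of
$\bar z$. By Fact~\ref{f:union}, the tuples $\bar u\bar v$ and $\bar u'\bar v$
thus have the same rank-$p$ type in $G'[L\cup R]$. As $L\cup R$ contains the
$\rho$-neighborhoods of both tuples, they agree in $G'$ on each of the local
formulas above, and therefore on $\phi'$. So $\bar u$ and $\bar u'$ have the
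same $\phi$-type over $A$. It follows that $|S^\phi(U/A)|$ is at most the
number of rank-$p$ types of $(|\bar x|+k)$-tuples in graphs with $2k$
predicates.
\end{proof}

\section{Bounds on the number of types}\label{sec:types}

We can now derive the main result.

\maintheorem*

\begin{proof}
If $\ell=0$ there is only one type, so let $\ell\ge1$. Take $r$ from
Lemma~\ref{lem:local}, choose $t$ with $K_t\notin\CCC\nabla 2r$, and let $T$ be
the bound of Lemma~\ref{lem:local} for $s=\ell(2r+1)t$. Given $G$ and $A$,
let $\FFF$ be the family from Theorem~\ref{thm:sep}.

For $Z_1,\ldots,Z_\ell\in\FFF$, let $U(Z_1,\ldots,Z_\ell)$ be the set of
vertices that are $r$-separated from $A$ by $Z_1\cup\ldots\cup Z_\ell$.
By Lemma~\ref{lem:local}, the $\ell$-tuples from this set have at most $T$
different $\phi$-types over $A$. Every tuple $(u_1,\ldots,u_\ell)$ comes from
one of these sets, as we can choose $Z_i$ to $r$-separate $u_i$ from $A$.
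Therefore
\[
 |S^\phi(G/A)|\le T\cdot|\FFF|^\ell .
\]
Now (1) follows from $|\FFF|=\Oof(|A|^{1+\epsilon/\ell})$, and (2) follows from
$|\FFF|=\Oof(|A|)$.
\end{proof}

As in~\cite{PST}, the theorem extends to graphs with a fixed finite set of
vertex and edge colors. Theorem~\ref{thm:sep} is applied to the underlying
graph, and the proof of Lemma~\ref{lem:local} uses one copy of $Q_i$ for each
edge color.

\end{document}
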